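\documentclass{ws-ijmpa}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}

\title{Which meson spectra can be matched to the OPE in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all mass spectra for which a large-$N_c$ sum over narrow resonances with positive residues can reproduce the Operator Product Expansion to all orders, with running coupling and arbitrary condensates. The necessary and sufficient condition is $\ln m^2(n)\,\ln[m^2(n+1)/m^2(n)]\to0$. Hence a correction to a linear Regge trajectory need not decrease: every correction of size $o(n/\ln n)$ is allowed, and this size is optimal. At finite order we obtain two-sided bounds with sharp constants. We also classify the vector and axial-vector spectra compatible with absolutely convergent generalized Weinberg sum rules.
\end{abstract}

Radial excitations of light mesons lie close to straight lines in the $(n,m^2)$ plane, as expected for a QCD string. One would like to know how much of this pattern is enforced by the short-distance behavior of QCD. Afonin, Andrianov, Andrianov and Espriu~\cite{jhep,proc} matched the spectrum
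\begin{equation}\label{regge}
m^2(n)=m_0^2+an+\delta(n)
\end{equation}
to the Operator Product Expansion (OPE)~\cite{svz}. Assuming also that the generalized Weinberg sum rules~\cite{beane} converge, they concluded that $\delta(n)$ must fall at least exponentially. They left open how to include the running coupling without producing spurious terms $\ln Q^2/Q^2$.

The use of such sum rules was questioned in Ref.~\cite{gp}, and $O(\alpha_s)$ matching was studied in Ref.~\cite{sc}. Mondejar and Pineda~\cite{mp} showed that corrections in powers of $1/n$, and unequal slopes, are compatible with the logarithms of the OPE. They computed the residues through order $1/n^2$, leaving the non-logarithmic terms as unsolved constraints. Boito et al.~\cite{boito} treated a wider class of expansions containing $\ln n$. All these works start from an ansatz for the spectrum. Without an ansatz, the averaged spectral density is known from asymptotic and Tauberian arguments~\cite{boch,qr,mz}, which give necessary conditions. In the present work we assume no form of the spectrum and obtain a condition that is both necessary and sufficient.

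In the planar limit~\cite{hooft} the vector (V) and axial-vector (A) correlators are sums of poles $2F^2(n)/(Q^2+m^2(n))$, with one subtraction. The scalar and pseudoscalar correlators take this form after division by $-Q^2$, with $F/m$ in place of $F$. Any term $1/Q^2$, such as the pion pole, is moved to the OPE side. Degenerate states are merged, so that $0<m(0)<m(1)<\dots\to\infty$. Fix a unit of mass and put
\[
z=Q^2,\qquad x_n=\ln m^2(n),\qquad w_n=\frac{2F^2(n)}{m^2(n)},\qquad \mu=\sum_n w_n\delta_{x_n}.
\]
Then, with $\sum_nF^2(n)/m^4(n)<\infty$,
\begin{equation}\label{cor}
\Pi(z)=\Pi(0)+S[\mu](z),\qquad S[\mu](z)=-\int\frac{d\mu(x)}{1+e^x/z},
\end{equation}
where $\Pi(0)$ is a free contact term.

By an OPE we mean a formal series $P(z)=\sum_{j\ge0}z^{-j}P_j(z)$ with two properties. First, each $P_j(e^x)$ is holomorphic for $|{\rm Im}\,x|\le2\pi$ and large ${\rm Re}\,x$, is bounded there by a power of $|x|$, and is real for real $x$. Second, the perturbative spectral density obeys
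\begin{equation}\label{rho}
\rho(s)\equiv\frac{P_0(se^{-i\pi})-P_0(se^{i\pi})}{2\pi i}\sim C_0(\ln s)^\beta,\qquad C_0>0 .
\end{equation}
Renormalization-group improved Wilson coefficients of any finite loop order have these properties, with $\beta=0$ in the V,A channels. The values and growth of the condensates are unrestricted.

A spectrum is \emph{matched to order} $k>0$ if there are residues $F^2(n)>0$ and a contact term such that
\begin{equation}\label{match}
\Pi(z)=\sum_{j\le k}z^{-j}P_j(z)+O(z^{-k}),\qquad z\to+\infty .
\end{equation}
It is matched \emph{to all orders} if one set of residues does this for every $k$. The relevant property of the spectrum turns out to be the number
\begin{equation}\label{gamma}
\gamma=\limsup_{n\to\infty}\ \ln m^2(n)\,\ln\frac{m^2(n+1)}{m^2(n)}
=\limsup_{n\to\infty}x_n(x_{n+1}-x_n),
\end{equation}
which does not depend on the unit of mass.

\medskip\noindent
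{\bf Theorem 1.} {\it A spectrum can be matched to a given OPE to all orders if and only if $\gamma=0$. In that case finitely many residues may be given arbitrary positive values, and the others can be chosen so that
\begin{equation}\label{dual}
2F^2(n)=\rho\big(m^2(n)\big)\,\frac{m^2(n+1)-m^2(n-1)}{2}\,(1+\epsilon_n),\qquad \epsilon_n\to0 .
\end{equation}
If $m^2(n+1)-m^2(n)=O(m^{2-\sigma}(n))$ for some $\sigma>0$, one can have $\epsilon_n=O(m^{-c}(n))$ for some $c>0$.}

\medskip\noindent
{\bf Theorem 2.} {\it Let $\kappa$ be the supremum of the orders to which a spectrum can be matched, with $\kappa=0$ if there are none. Then
\begin{equation}\label{kappa}
\pi^2/\gamma\ \le\ \kappa\ \le\ 2\pi^2/\gamma .
\end{equation}
For every OPE and every $0<\gamma<\infty$, each of the two bounds is attained by some spectrum.}

\medskip
Examples are collected in Table~1. For the trajectory \eqref{regge}, any $\delta(n)=o(n/\ln n)$ gives $\gamma=0$, however irregular it is. On the other hand, for any $\varepsilon>0$, a correction bounded by $\varepsilon n/\ln n$ can open gaps of that order at a sparse sequence of $n$, which gives $\gamma>0$. So this size cannot be improved.

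\begin{table}[t]
\tbl{Matching for some spectra, valid for every OPE.}
{\footnotesize
\begin{tabular}{@{}lcc@{}}\toprule
$m^2(n)$ at large $n$ & $\gamma$ & Matching\\\colrule
$an+o(n/\ln n)$ & $0$ & all orders\\
$an^p$, $p>0$ & $0$ & all orders\\
$\exp(n^p)$, $0<p<1/2$ & $0$ & all orders\\
$\exp\sqrt{2\gamma n}$ & $\gamma$ & $\kappa=2\pi^2/\gamma$\\
$e^{x_n}$ with $x_n\cos(\pi x_n^2/2\gamma)=1$ & $\gamma$ & $\kappa=\pi^2/\gamma$\\
$\exp(n^p)$, $p>1/2$ & $\infty$ & none\\\botrule
\end{tabular}}
\end{table}

We begin the derivation by separating the logarithms of the OPE from its pure powers. Write $f\simeq_k g$ if $f-g$ is a polynomial in $1/z$ plus $O(z^{-k})$, and $f\simeq g$ if this holds for all $k$. Here $P$ is understood to be truncated as in Eq.~\eqref{match}. For $z>0$ and $|{\rm Im}\,x|\le\theta<\pi$ one has $|1+e^x/z|\ge C_\theta^{-1}\max(1,|e^x/z|)$. Therefore
\begin{equation}\label{exp}
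\frac1{1+e^x/z}=\sum_{0\le l\le k}\Big(-\frac{e^x}{z}\Big)^l+R_z(x),\qquad
|R_z(x)|\le C_\theta\, z^{-k}e^{k\,{\rm Re}\,x}.
\end{equation}
Thus $S[\nu]\simeq_k0$ whenever $\int(1+e^{kx})\,d|\nu|<\infty$. The coefficient of $z^{-l}$ is then $(-1)^{l+1}M_l(\nu)$, where $M_l(\nu)=\int e^{lx}d\nu$.

\medskip\noindent
{\bf Lemma 1.} {\it There is a real, locally bounded function $D(x)$, vanishing for $x<1$, with $D(x)=\rho(e^x)+O(e^{-x/2})$ and $S[D\,dx]\simeq P$. If only $S[D\,dx]\simeq_kP$ is required, $D$ can be taken to vanish for $x<X$ and to be holomorphic and bounded by a power of $|x|$ for ${\rm Re}\,x\ge X$, $|{\rm Im}\,x|\le\pi$, for any large $X$.}

\smallskip\noindent
{\it Proof.} Put $D_j(x)=(-1)^je^{-jx}[P_j(e^{x-i\pi})-P_j(e^{x+i\pi})]/2\pi i$. For large $X_j$, apply the once-subtracted Cauchy formula in the region $|z|>e^{X_j}$ cut along the negative axis. It represents $z^{-j}P_j$ as $S[D_j1_{x>X_j}dx]$ plus an integral over the circle, which is holomorphic at $z=\infty$.

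Choose $1\le X_j\to\infty$ so that $|D_j(x)|\le2^{-j}e^{-(j-1/2)x}$ for $x>X_j$, $j\ge1$, and set $D=\sum_jD_j1_{x>X_j}$. The terms with $j>k+1$ add up to $O(e^{-(k+1/2)x})$, so their contribution is $\simeq_k0$. This proves the first claim. For the second, keep only $j\le k$ and use a common $X_j=X$. $\square$

\medskip
The pure powers are fixed by a version, respecting positivity, of Boas' solution of the signed moment problem~\cite{boas1}. Call a positive measure $\mu$ \emph{regular} if there are $A_1,A_2>0$ such that, for each interval $I\subset[0,1]$ of positive length, $A_1|I|\le t^{-\beta}\mu(t+I)\le A_2|I|$ for all large $t$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $\mu$ be regular and let $b_1,b_2,\dots$ be real. There is a function $\zeta(x)=O(e^{-x})$ with $|\zeta|\le1/2$, vanishing below any given point, such that all moments of $\zeta\mu$ converge absolutely and $M_l(\zeta\mu)=b_l$ for $l\ge1$.}

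\smallskip\noindent
{\it Proof.} Fix $l$ and consider the Gram matrix
\[
G_{pq}=t^{-\beta}\int_{[t,t+1]}e^{(p+q)(x-t)}d\mu,\qquad 1\le p,q\le l .
\]
Every weak limit of the shifted and rescaled measures has a density between $A_1$ and $A_2$. Hence $G$ and $G^{-1}$ stay bounded as $t\to\infty$. For real $b$, define on $[t,t+1]$
\[
\zeta_l(x)=b\,t^{-\beta}e^{-lt}\sum_q(G^{-1})_{lq}\,e^{q(x-t)} .
\]
Then $M_l(\zeta_l\mu)=b$ and $M_p(\zeta_l\mu)=0$ for $1\le p<l$. The absolute moments of order $0\le p<l$ are $O(e^{-t})$.

Proceed by induction on $l$. Take $b$ to be $b_l$ minus the contribution of $\zeta_1,\dots,\zeta_{l-1}$. Take $t$ beyond the previous supports, so large that $|\zeta_l|$ and those absolute moments are at most $2^{-l}$, and that $|\zeta_l|\le e^{-x}$ if $l\ge2$. Then $\zeta=\sum_l\zeta_l$ has the required properties. $\square$

\medskip
Replacing $w_n$ by $w_n(1+\zeta(x_n))$ therefore adjusts all pure powers at will. For a regular $\mu$, the relation $S[\mu]\simeq_kP$ is enough for matching to order $k$, and $S[\mu]\simeq P$ is enough for matching to all orders.

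We turn to the necessary condition. Its logarithmic scale is familiar from the Tauberian remainder theorems of Freud and Ganelius~\cite{kor}. Band-limited test functions of the type used below also bound gaps in the modular bootstrap~\cite{mpal}.

\medskip\noindent
{\bf Lemma 3.} {\it If $w_n\ge0$ and $S[\mu]\simeq_kP$, then $\gamma\le2\pi^2/k$.}

\smallskip\noindent
{\it Proof.} Put $\nu=\mu-D\,dx$. Let $f$ be entire, with Gaussian decay in $|{\rm Im}\,x|\le\pi$. The function $f(y)/(1-e^{x-y})$ has a single pole $y=x$ in the strip $|{\rm Im}\,y|\le\pi$, with residue $f(x)$. Together with Fubini's theorem this gives
\[
2\pi i\int f\,d\nu=\int_{-\infty}^\infty S[\nu](e^q)\,[f(q+i\pi)-f(q-i\pi)]\,dq .
\]
A polynomial in $e^{-q}$ in place of $S[\nu]$ gives zero, because it is entire and $2\pi i$-periodic. After a suitable polynomial of degree at most $k$ is subtracted, $S[\nu](e^q)$ is $O(e^{-kq})$ on the whole real line. Hence
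\begin{equation}\label{inv}
\Big|\int f\,d\nu\Big|\le C\int_{-\infty}^\infty e^{-kq}\big(|f(q+i\pi)|+|f(q-i\pi)|\big)\,dq ,
\end{equation}
with $C$ independent of $f$.

Suppose $\gamma>2\pi^2/k$. Choose $0<k'<k$ and $L>\pi$ with $\gamma>2\pi L/k'$, and put $\Lambda=k'x_n/\pi$. Then $x_{n+1}-x_n\ge2L/\Lambda$ for infinitely many $n$. For these $n$ take $t=x_n+L/\Lambda$ and
\[
f(x)=g\big(\Lambda(x-t)\big)e^{-(x-t)^2},\qquad
g(y)=(L^2-y^2)\frac{\cos^2(y/2)}{(\pi^2-y^2)^2}.
\]
The function $g$ is entire and $|g(y)|\le Ce^{|{\rm Im}\,y|}$. Its integral is positive, since $L>\pi$ and $\int\cos^2(y/2)(\pi^2-y^2)^{-1}dy=0$.

Since $f\le0$ outside the gap, $\int f\,d\mu\le0$. Dominated convergence gives
\[
\int fD\,dx=C_0t^\beta\Lambda^{-1}\Big(\int g\,dy+o(1)\Big).
\]
So $|\int f\,d\nu|$ is at least of order $t^{\beta-1}$. But Eq.~\eqref{inv} bounds it by $Ce^{\pi\Lambda-kt}\le Ce^{-(k-k')x_n}$, a contradiction. $\square$

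\medskip
This proves the upper bound in Eq.~\eqref{kappa} and the necessity in Theorem~1.

For the converse we need positive summation weights on arbitrary nodes. Obtaining them by duality from sampling inequalities is the method of Mhaskar, Narcowich and Ward~\cite{mnw}; see also Ref.~\cite{kunis}. The maximal gap $\pi/\Lambda$ is familiar from $L^2$ sampling~\cite{gro}. Here we need positivity up to that same gap, and obtain it from the Euler--Maclaurin formula.

Let $E_\Lambda$ be the space of real integrable functions whose Fourier transform is supported in $[-\Lambda,\Lambda]$. They obey Bernstein's inequality $\|f^{(p)}\|\le\Lambda^p\|f\|$ in both the $L^1$ and $L^\infty$ norms~\cite{boas2}.

\medskip\noindent
{\bf Lemma 4.} {\it Let $y_i$, $i\in\mathbb Z$, increase from $-\infty$ to $\infty$ with gaps at most $d$. Put $c_i=(y_{i+1}-y_{i-1})/2$ and $u=\Lambda d/2$, and let $r$ be a bounded measurable real function. In each of the following cases there are weights $v_i$ with $\sum_iv_if(y_i)=\int fr\,dx$ for all $f\in E_\Lambda$ and with the stated bound.

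(a) If $u<\pi/2$ and $\eta\equiv\|r-1\|_\infty<u\cot u$, then
\[
|v_i/c_i-1|\le1-\frac{u\cot u-\eta}{1+u}<1 .
\]

(b) If $u<1$ and $r_0$ is real, bounded and Lipschitz, then}
\[
|v_i/c_i-r_0(y_i)|\le\frac{u\|r_0\|_\infty+\frac d2\|r_0'\|_\infty+\|r-r_0\|_\infty}{1-u}.
\]

\noindent
{\it Proof.} Let $Tg=\sum_ic_ig(y_i)$ be the trapezoidal sum. Integration by parts in each gap gives $|Tg-\int g|\le\frac d2\|g'\|_1$. For $g=|f|$ this yields
\begin{equation}\label{mz}
(1-u)\|f\|_1\le T|f|\le(1+u)\|f\|_1 .
\end{equation}

(a) Cut the set $\{f>0\}$ at the nodes. It splits into intervals $J=(\alpha,\alpha')$ of length at most $d$, whose ends are nodes or zeros of $f$. Since $\Lambda|J|<2\pi$, the Euler--Maclaurin remainder tends to zero, and
\[
\int_Jf=\frac{|J|}2\big(f(\alpha)+f(\alpha')\big)-\sum_{p\ge1}\frac{B_{2p}|J|^{2p}}{(2p)!}\int_Jf^{(2p)} .
\]
Sum over $J$. The endpoint terms add up to at most $Tf_+$, where $f_+=\max(f,0)$. The function $f^{(2p)}$ has zero integral over the line, so its positive and negative parts each have mass at most $\frac12\Lambda^{2p}\|f\|_1$. Using $\sum_{p\ge1}|B_{2p}|(2u)^{2p}/(2p)!=1-u\cot u$, we get
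\[
\|f_+\|_1\le Tf_++\tfrac12(1-u\cot u)\|f\|_1 .
\]
Now $\int fr\le2\|f_+\|_1-(1-\eta)\|f\|_1$ and $2Tf_+=Tf+T|f|$. With Eq.~\eqref{mz} this gives
\[
\int fr\,dx-Tf\le\Big(1-\frac{u\cot u-\eta}{1+u}\Big)T|f| .
\]
The same holds for $-f$. Thus the left side is a bounded linear functional of the samples $f(y_i)$ in the weighted space $\ell^1(c_i)$. By the Hahn--Banach theorem it equals $\sum_ic_ie_if(y_i)$, with $|e_i|$ bounded by the bracket. Take $v_i=c_i(1+e_i)$.

(b) The trapezoidal estimate for $g=fr_0$ bounds $|\int fr-T(fr_0)|$ by the numerator in (b) times $\|f\|_1$. Use $\|f\|_1\le T|f|/(1-u)$ and apply the Hahn--Banach theorem again. $\square$

\medskip
We now construct the residues. The bandwidth must grow with the mass, so we apply Lemma~4 in overlapping windows and join the results with an entire partition of unity.

Let $\gamma<\infty$. For large integers $j$ put $W_j=[j-j^{3/4},\,j+j^{3/4}]$. As nodes $y_i$ take all $x_n\in W_j$ and one more on each side. Let $d_j$ be their largest gap, and continue the nodes in both directions with step $d_j$. Then $\limsup jd_j\le\gamma$. Let $r_j=D(x)/D(j)$ on $W_j$, continued by its end values. By Eq.~\eqref{rho}, $\|r_j-1\|_\infty\to0$.

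The bandwidth is chosen as follows.
\begin{itemize}
\item If $\gamma>0$, fix $k<\pi^2/\gamma$ and set $\Lambda_j=\lambda j$ with $k/\pi<\lambda<\pi/\gamma$. Then $\limsup u_j<\pi/2$.
\item If $\gamma=0$, set $\Lambda_j=(j/d_j)^{1/2}$. Then $\Lambda_j/j\to\infty$ and $u_j\to0$.
\end{itemize}
For $j\ge j_0$, Lemma~4(a) supplies measures $\omega_j=\sum_iv_i\delta_{y_i}$ with $A\le v_i/c_i\le2$, where $A>0$ is independent of $j$. If $\gamma=0$, then $v_i/c_i\to1$ uniformly as $j\to\infty$.

The entire function $\psi(x)=\pi^{-1/2}\int_{-1/2}^{1/2}e^{-(x-y)^2}dy$ is positive on the real axis and satisfies $\sum_{j\in\mathbb Z}\psi(x-j)=1$. Define
\begin{equation}\label{mu}
\mu=\sum_{j\ge j_0}D(j)\psi(x-j)1_{W_j}\,\omega_j,\qquad
\nu_j=D(j)\psi(x-j)1_{W_j}\,(\omega_j-r_j\,dx).
\end{equation}
The measure $\mu$ is positive and is carried by the given $x_n$. Moreover,
\begin{equation}\label{split}
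\mu-D\,dx=\sum_{j\ge j_0}\nu_j-\tau D\,dx,\qquad
\tau(x)=1-\sum_{j\ge j_0}\psi(x-j)1_{W_j}(x).
\end{equation}
For large $x$, each integer $j$ omitted from the last sum has $|x-j|\ge(x/2)^{3/4}$. So $\tau(x)=O(e^{-cx^{3/2}})$, and $S[\tau D\,dx]\simeq0$.

With $c_n=(x_{n+1}-x_{n-1})/2$, the ratio $w_n/(c_nD(x_n))$ eventually lies between two positive constants. Hence $\mu$ is regular. If $\gamma=0$ the ratio tends to $1$. This is Eq.~\eqref{dual}, because $x_{n+1}-x_n\to0$.

It remains to estimate $\nu_j$. Let $h$ be holomorphic for $|{\rm Im}\,x|\le\theta$ and real on the real axis. Suppose $|h(x)|\le He^{p\,{\rm Re}\,x}$ in this strip, with $0\le p\le k$. We claim that
\begin{equation}\label{key}
\Big|\int h\,d\nu_j\Big|\le CH\,j^\beta e^{pj}\big(e^{-\theta\Lambda_j}+e^{-j^{3/2}/2}\big),
\end{equation}
where $C$ does not depend on $j$ or $h$.

Indeed, $g(x)=H^{-1}e^{-pj}h(x)\psi(x-j)$ is bounded in the strip by $Ce^{-2({\rm Re}\,x-j)^2/3}$. Shifting the contour shows that the Fourier transform of $g(j+\cdot)$ and its first two derivatives are $O(e^{-\theta|\xi|})$. Multiply this transform by a smooth even cutoff that equals $1$ for $|\xi|\le\Lambda_j-1$ and $0$ for $|\xi|\ge\Lambda_j$, with derivatives bounded uniformly in $j$. This splits $g=g_1+g_2$, where $g_1\in E_{\Lambda_j}$ and, after two integrations by parts,
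\[
|g_2(x)|\le \frac{Ce^{-\theta\Lambda_j}}{1+(x-j)^2}.
\]
The measure $\omega_j-r_j\,dx$ annihilates $g_1$, and its total variation on unit intervals is uniformly bounded. Its integral against $g$ is therefore $O(e^{-\theta\Lambda_j})$. Restricting the integral to $W_j$ changes it by $O(e^{-j^{3/2}/2})$. This proves Eq.~\eqref{key}.

Choose $\theta<\pi$ with $\liminf\theta\Lambda_j/j>k$. The right side of Eq.~\eqref{key} is then summable over $j$. Apply it to each term of Eq.~\eqref{exp}: to $h=e^{lx}$ with $H=1$, and to $h=R_z$ with $H=C_\theta z^{-k}$. It follows that $\sum_jS[\nu_j]\simeq_k0$. The sum commutes with $S$, since $\sum_j|\nu_j|\le\mu+|D|\,dx$. By Eq.~\eqref{split} and Lemma~1,
\[
S[\mu]\simeq_kP .
\]
If $\gamma=0$, the measure $\mu$ does not depend on $k$, so $S[\mu]\simeq P$.

Finally, give positive weights to the finitely many states missed by Eq.~\eqref{mu}, and reset any prescribed residues. This changes only pure powers, and Lemma~2 then gives exact matching. We have proved the lower bound in Eq.~\eqref{kappa}, and all of Theorem~1 except the rate of $\epsilon_n$, which is derived below.

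Two examples show that the constants in Eq.~\eqref{kappa} are sharp. In both we use the holomorphic version of $D$ from Lemma~1.

For the upper constant take $x_n=\sqrt{2\gamma n}$, so that $N(x)=x^2/2\gamma$ equals $n$ at $x_n$. Choose $X$ large, with $N(X)$ a half-integer, and put $w_n=\gamma D(x_n)/x_n$ for $x_n>X$. Give the remaining states any positive weights. Let $h(x)=(1+e^x/z)^{-1}$. Integrating $hD\cot\pi N$ around the half-line gives the Abel--Plana formula
\[
\sum_{x_n>X}w_nh(x_n)-\int_X^\infty hD\,dx=\sum_\pm\int_{\Gamma_\pm}\frac{h(x)D(x)\,dx}{e^{\mp2\pi iN(x)}-1}.
\]
Here $\Gamma_\pm$ runs from $X$ to $X\pm i\theta$ and then horizontally to infinity, with $\theta<\pi$. On the horizontal parts the denominator grows like $e^{2\pi\theta\,{\rm Re}\,x/\gamma}$. By Eq.~\eqref{exp}, the right side is $\simeq_k0$ for $k<2\pi\theta/\gamma$. The measure $\mu$ is regular, so Lemma~2 applies. Letting $\theta\to\pi$ and using Lemma~3, we find $\kappa=2\pi^2/\gamma$.

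For the lower constant put $\varphi(x)=\pi x^2/2\gamma$, and let $x_n$ be the positive roots of $x\cos\varphi(x)=1$. At large $x$ there is exactly one root near each zero of $\cos\varphi$, and there are no others. Thus $\varphi(x_{n+1})-\varphi(x_n)\to\pi$, that is, $x_n(x_{n+1}-x_n)\to\gamma$.

Suppose this spectrum is matched to an order $k>\pi^2/\gamma$. Use Eq.~\eqref{inv} with
\[
f(x)=\big(1-x\cos\varphi(x)\big)e^{-(x-t)^2},\qquad t\to\infty .
\]
Since $|\cos\varphi(q\pm i\pi)|\le e^{\pi^2|q|/\gamma}$, the right side of Eq.~\eqref{inv} is exponentially small in $t$. However, $\int f\,d\mu=0$, whereas $\int fD\,dx\sim\sqrt\pi\,C_0t^\beta$. To see the latter, shift the terms containing $e^{\pm i\varphi}$ to ${\rm Im}\,x=\pm1$, where they are exponentially small. This contradiction gives $\kappa=\pi^2/\gamma$ and completes the proof of Theorem~2.

We next impose the additional hypothesis of Refs.~\cite{jhep,proc}, the absolute convergence of the generalized Weinberg sum rules
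\begin{equation}\label{wsr}
\sum_n\big(F_V^2(n)m_V^{2i}(n)-F_A^2(n)m_A^{2i}(n)\big)=C^{(i)},\qquad i=0,1,\dots
\end{equation}
As in those papers, logarithms in the difference of the two channels are neglected, so that
\[
P_V-P_A=2\sum_{i\ge0}(-1)^iC^{(i)}z^{-i-1}.
\]
Logarithms common to both channels are kept.

\medskip\noindent
{\bf Theorem 3.} {\it Positive residues that match both OPEs to all orders and satisfy all of Eqs.~\eqref{wsr} with absolute convergence exist if and only if there is an infinite set $\mathcal N$ of indices with two properties. The masses $m_V(n)$, $n\in\mathcal N$, have $\gamma=0$, and along $\mathcal N$ one has $m_V^2(n)-m_A^2(n)=O(m_V^{-p}(n))$ for every $p$.}

\smallskip\noindent
{\it Proof.} Write $s_n=m_V^2(n)$ and $s_n'=m_A^2(n)$, and let $t_i(n)$ be the summand in Eq.~\eqref{wsr}.

For necessity, put $e_n=|s_n'-s_n|/s_n'$. The identity
\[
s_n't_i(n)-t_{i+1}(n)=F_V^2(n)s_n^i(s_n'-s_n)
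\]
shows that $\sum_nF_V^2(n)s_n^ie_n<\infty$ for every $i$. Choose $n_1<n_2<\dots$ so that the tail of this series with exponent $2i$, starting at $n_i$, is below $2^{-i}$. Set $p_n=i$ for $n_i\le n<n_{i+1}$, and $p_n=0$ for $n<n_1$. Then $p_n\to\infty$ and $\sum_nF_V^2(n)s_n^{2p_n}e_n<\infty$.

Let $\mathcal N=\{n:e_n\le s_n^{-p_n}\}$. Along $\mathcal N$ the splitting falls faster than any power. Outside $\mathcal N$ we have $\sum F_V^2(n)s_n^{p_n}<\infty$, so these states contribute only pure powers. The states in $\mathcal N$ must therefore reproduce $P_V$ up to pure powers. They are infinite in number because $P_V$ is unbounded, and Lemma~3 gives $\gamma=0$ for them.

For sufficiency, give each V or A state outside $\mathcal N$ the residue $F^2=2^{-n}e^{-m^2}$, where $m$ is its own mass. These states contribute only pure powers. On $\mathcal N$, use Theorem~1 and Lemma~2 to choose $F_V$ so that the full V correlator is matched, and put $F_A=F_V$. Since $\sum F_V^2/m_V^4<\infty$, the sums \eqref{wsr} converge absolutely, to some values $\tilde C^{(i)}$.

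The remainder of $(s+z)^{-1}$ after $K\ge1$ powers of $1/z$ has an $s$-derivative bounded by $(K+1)s^{K-1}z^{-K-1}$. By the mean value theorem, $\Pi_V-\Pi_A$ therefore has the expansion $2\sum_i(-1)^i\tilde C^{(i)}z^{-i-1}$, up to a contact term. The axial measure on $\mathcal N$ is regular. Apply Lemma~2 to it with $b_{i+1}=2(\tilde C^{(i)}-C^{(i)})$. This preserves absolute convergence, enforces Eqs.~\eqref{wsr}, and matches $P_A$. $\square$

\medskip
For two trajectories \eqref{regge} with $\delta(n)\to0$, Theorem~3 confirms the equality of slopes and intercepts found in Refs.~\cite{jhep,proc}. It does not require an exponential falloff. For example,
\[
m_V^2(n)=a(1+n+\sqrt n),\qquad m_A^2(n)=m_V^2(n)+ae^{-\sqrt n}
\]
can be matched with all the sum rules satisfied. Here the correction to linearity grows, and the parity splitting falls more slowly than any exponential.

We return to the running coupling and to the last assertion of Theorem~1. If the gaps in $m^2$ are $O(m^{2-\sigma})$, then $d_j$ and $u_j=\frac12(jd_j)^{1/2}$ are exponentially small in $j$. In the construction \eqref{mu}, use Lemma~4(b) with $r_0=\rho(e^x)/D(j)$ on $W_j$, continued by its end values. Lemma~1 gives $\|r_j-r_0\|_\infty=O(e^{-j/3})$, and Cauchy's estimate bounds $\|r_0'\|_\infty$ by a power of $j$. Hence, on $W_j$,
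\[
D(j)\,v_i/c_i=\rho(e^{y_i})+O(e^{-cj}),\qquad c>0 .
\]
In particular the bounds $A\le v_i/c_i\le2$ still hold, and the construction goes through unchanged. Summation over $j$ gives $w_n=c_n\rho(m^2(n))(1+O(e^{-c'x_n}))$ with $c'>0$. The factor $1+\zeta$ from Lemma~2 preserves this estimate. So does the replacement of $m^2(n)c_n$ by $[m^2(n+1)-m^2(n-1)]/2$. This finishes the proof of Theorem~1.

In the V,A channels we thus obtain, for every such spectrum,
\begin{equation}\label{run}
F^2(n)=\frac{m^2(n+1)-m^2(n-1)}{16\pi^2}\Big(1+\frac{\alpha_s(m^2(n))}{\pi}+\dots+O\big(m^{-c}(n)\big)\Big),
\end{equation}
where the dots are the higher perturbative terms included in $\rho$. The ansatz with running coupling proposed in Ref.~\cite{proc} can therefore always be completed by power-suppressed corrections that remove the spurious terms in every dimension. For trajectories expandable in $1/n$, the first such corrections were computed in Ref.~\cite{mp}.

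These are statements about the asymptotic expansion, and the value of $Q^2$ at which it sets in depends on the spectrum. Fits that also assume a small remainder at moderate $Q^2$ use further information, and the exponential parametrization remains a legitimate ansatz for them.

The conclusions are as follows.\\
{\bf 1)} A spectrum admits positive residues reproducing the whole OPE exactly when $\gamma=0$. The criterion is independent of the condensates and of the loop order.\\
{\bf 2)} Every correction $o(n/\ln n)$ to a linear trajectory is allowed, and this size is optimal.\\
{\bf 3)} The supremum of the attainable orders of matching lies between $\pi^2/\gamma$ and $2\pi^2/\gamma$. Neither constant can be improved.\\
{\bf 4)} Absolutely convergent Weinberg sum rules add exactly one requirement: the parity splitting must fall faster than any power along a subspectrum with $\gamma=0$. They do not force linearity or exponential decay.\\
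{\bf 5)} When the gaps are $O(m^{2-\sigma})$, the residues can be chosen to obey local duality with the running coupling, up to power corrections.

\end{document}
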